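\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}

\title[Global Prym-Torelli in arbitrary degree]{Global Prym-Torelli for coverings of degree $d$ ramified in more than $2d(d-1)$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Prym map for primitive coverings of degree $d$ of curves of genus $g$, with ramification divisor of degree $r$, is an embedding for all $d\ge 2$, $g\ge 1$ and $r>2d(d-1)$. The case $d=2$ is the theorem of Naranjo and Ortega. In the same range, the polarized Prym variety of any covering $D\to C$, primitive or not, is contained in the Jacobian of no curve other than $D$. Under an explicit open condition on the covering, the linear bound $r>6(d-1)$ is enough.
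\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:D\lra C$ be a morphism of degree $d\ge 2$ between smooth irreducible complex projective curves. We denote by $g$ the genus of $C$, always assumed positive, and by $r$ the degree of the ramification divisor. The Prym variety $P(\pi)$ is the identity component of the kernel of $\Nm_\pi:JD\lra JC$. It has dimension $p=(d-1)(g-1)+\frac r2$, and the theta divisor of $JD$ induces on it a polarization $\Xi$.

The covering is \emph{primitive} if it is not a composition of two coverings of degree at least $2$. This is automatic when $d$ is prime. For $r>0$, let $\cR^d_{g,r}$ be the moduli space of primitive coverings with these invariants, with arbitrary ramification profile and monodromy group. We consider the Prym map
\[
\cP^d_{g,r}:\cR^d_{g,r}\lra \cA^\delta_p,\qquad \delta=(1,\dots,1,d,\dots,d),
\]
where $d$ appears $g$ times.

Double coverings are well understood. After the generic Torelli theorems of \cite{nr}, \cite{mp}, \cite{mn} and \cite{no1}, and Ikeda's global theorem for $g=1$ (see \cite{ik}), Naranjo and Ortega proved in \cite[Theorem 1.1]{no2} that $\cP^2_{g,r}$ is an embedding whenever $r\ge 6$. As in their paper, an embedding will mean an injective map whose differential, computed on first order deformations, is everywhere injective. In higher degree the attention has gone mostly to Galois coverings, especially cyclic ones: see \cite{lo} for the differential, \cite{bs} for generic injectivity, and \cite{bnos}, \cite{sh} for global results on \'etale coverings of hyperelliptic curves.

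We extend the theorem of Naranjo and Ortega to every degree, with a bound that is still independent of the genus.

\begin{thm}\label{main}
The Prym map $\cP^d_{g,r}$ is an embedding for all $d\ge 2$, all $g\ge 1$ and all $r>2d(d-1)$.
\end{thm}

Since $r$ is even, for $d=2$ this is exactly the range $r\ge 6$. Primitivity cannot be dropped, however large $r$ is (Example \ref{ex_imprimitive}). It is not needed in order to recover the curve $D$, and one can then compare $P(\pi)$ with every abelian subvariety of every Jacobian. By a \emph{polarized embedding} of $(P,\Xi)$ in a Jacobian we mean an injective homomorphism along which the principal polarization restricts to $\Xi$.

\begin{thm}\label{main_curve}
Let $\pi:D\lra C$ be any covering of degree $d$ with $r>2d(d-1)$. If $P(\pi)$ has a polarized embedding in the Jacobian of a smooth curve $D'$, then $D'\cong D$.
\end{thm}

Both theorems come from a criterion in which the bound is linear in $d$. Write $\pi_*\cO_D=\cO_C\oplus \cT^\vee$, where $\cT$ is the Tschirnhausen bundle, of rank $d-1$ and degree $\frac r2$. Consider the open condition
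\begin{equation}\tag{$*$}\label{star}
H^0(C,\cT^\vee\otimes N)=0\quad\text{for some } N\in \Pic^{g+2}(C).
\end{equation}

\begin{thm}\label{main_linear}
Assume that $\pi:D\lra C$ satisfies \eqref{star} and that $r>6(d-1)$. Let $i:P(\pi)\lra JD$ be the inclusion.
\begin{enumerate}
\item[a)] For every polarized embedding $i':P(\pi)\lra JD'$ there is an isomorphism $\beta:D'\lra D$ such that $\beta_*\circ i'=\pm i$.
\item[b)] A covering $\pi'$ of any degree, with $P(\pi')\cong P(\pi)$ as polarized abelian varieties, is isomorphic to $\pi$ or, if $g=1$, to $\pi$ followed by an isogeny.
\end{enumerate}
\end{thm}

Condition \eqref{star} holds on a non-empty open subset of $\cR^d_{g,r}$ throughout this linear range. It also holds for every smooth spectral curve of the $SL_d$ Hitchin system in genus $g\ge 3$, so that any one of these Prym varieties determines $C$ and the spectral covering (Remark \ref{examples_star}).

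We do not obtain the optimal bound for $d>2$. Example \ref{ex_linear} gives non-injectivity with $r=2d-8$, so the best bound valid for all $g$ grows at least linearly along infinitely many degrees. We do not know whether $r\ge 2d+2$ is sufficient in every degree.

The proof in \cite{no2} describes the base locus of $|\Xi|$ through the instability of the rank two bundles $\pi_*M$. This description breaks down in higher rank, because a semistable bundle need not have a theta divisor (see \cite{ra}). We use instead the \emph{multiplicities} of the base points of $|\Xi|$, and we study the translations that change all of them by at most one. This is modelled on Welters' description, in \cite{we}, of the difference surface of a curve as the set of translations moving $\operatorname{Sing}\Theta$ into $\Theta$. The theorem of Naranjo and Ortega is used only for $(d,r)=(2,6)$.

Section 2 contains a lemma on general twists of vector bundles, the injectivity of the differential and the examples. Theorem \ref{main_linear} is proved in Section 3. In Section 4 we show that a covering which violates \eqref{star} has an intermediate covering with little ramification, and we deduce Theorems \ref{main} and \ref{main_curve}.

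\section{Preliminaries}

\subsection{General twists of a vector bundle}

Let $F$ be a vector bundle on $C$. We denote by $\mu_{\min}(F)$ the smallest slope of a quotient of $F$, and we put
\[
h_F(n)=\min_{N\in\Pic^n(C)}h^0(F\otimes N),\qquad w_F(n)=h_F(n)-h_F(n-1).
\]
Let $F_N\subset F$ be the subbundle generically generated by the images of all the maps $N^{-1}\lra F$.

\begin{lem}\label{twists}
For general $N\in\Pic^n(C)$ the rank of $F_N$ is $w_F(n)$, and $w_F(n)\le w_F(n+1)$. If $w_F(n)=w_F(n+1)>0$, then $V=F_N$ does not depend on the general $N\in\Pic^n(C)$, and
\[
\chi(V\otimes N)=h_F(n),\qquad \mu_{\min}(V)\ge g-n.
\]
\end{lem}

\begin{proof}
If $(N,x)\in\Pic^n(C)\times C$ is general, then $N(-x)$ and $N(x)$ are general. Hence $w_F(n)$ is the rank of the evaluation of $H^0(F\otimes N)$ at $x$, which is the rank of $F_N$. The inequality follows from $F_N\subset F_{N(x)}$.

If equality holds, then $F_N=F_{N(x)}=F_{N(x-y)}$ for general $(N,x,y)$. Repeating this $g$ times, we get $F_N=F_{N'}$ for a general pair $(N,N')$. Thus $V$ is well defined.

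For general $(N,x)$ the evaluation of $H^0(V\otimes N)$ at $x$ is surjective, so $h^1(V\otimes N(-x))=h^1(V\otimes N)$. Set $N_1=N(-x)$. By Serre duality, all the sections of $V^\vee\otimes\omega_C\otimes N_1^{-1}$ vanish at $x$. The pair $(N_1,x)$ is general, hence $h^1(V\otimes N_1)=h^1(V\otimes N)=0$. This gives $\chi(V\otimes N)=h_F(n)$. It also gives $\chi(Q\otimes N_1)\ge 0$ for every quotient bundle $Q$ of $V$, that is, $\mu(Q)\ge g-n$.
\end{proof}

\subsection{The differential of the Prym map}

Put $W=\omega_C\otimes\cT$. Then $\pi_*\omega_D=\omega_C\oplus W$, and $H^0(W)$ is the space of $1$-forms on $D$ with trace zero. It is the cotangent space of $JD/\pi^*JC$ and of $P(\pi)$.

\begin{lem}\label{consequences}
Assume \eqref{star}. Then:
\begin{enumerate}
\item[a)] $\mu_{\min}(W)\ge 2g+1$; in particular $W$ is globally generated.
\item[b)] $H^0(D,\pi^*N)=H^0(C,N)$ for every line bundle $N$ of degree at most $2$; in particular $\pi^*:JC\lra JD$ is injective.
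\item[c)] $\pi$ does not factor through an \'etale covering $C_1\lra C$ of degree $\ge 2$.
\end{enumerate}
\end{lem}

\begin{proof}
With $N$ as in \eqref{star}, every subbundle $F\subset\cT^\vee$ has $\chi(F\otimes N)\le 0$, that is, slope at most $-3$. This gives a) and b). An \'etale covering as in c) would give a non-zero subbundle of $\cT^\vee$ of degree $0$.
\end{proof}

We will use a theorem of Butler \cite[Theorem 2.1]{bu}: if $\mu_{\min}(F)\ge 2g$ and $\mu_{\min}(F')>2g$, then $H^0(F)\otimes H^0(F')\lra H^0(F\otimes F')$ is surjective.

\begin{prop}\label{differential}
The differential of the Prym map is injective at every covering satisfying \eqref{star}.
\end{prop}

\begin{proof}
We have $H^0(\pi^*T_C)=H^0(T_C)$, and $H^1(T_C)$ is a direct summand of $H^1(\pi^*T_C)$. Therefore the first order deformations of $\pi$, with both curves allowed to vary, are the classes $\kappa\in H^1(T_D)$ whose image in $H^1(\pi^*T_C)$ belongs to $H^1(T_C)$. Dually, $\kappa$ annihilates the image of $H^0(W\otimes\omega_C)$ in $H^0(\omega_D^2)$.

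Suppose that $\kappa$ is in the kernel of the differential. Then it annihilates the image of $\Sym^2H^0(W)$, which by Butler's theorem is the image of $H^0(W\otimes W)$. So $\kappa$ annihilates the image of $H^0(W\otimes\pi_*\omega_D)=H^0(\pi^*W\otimes\omega_D)$. It remains to prove that the map
\begin{equation}\label{H1}
H^1(T_D)\lra H^1(\pi^*W^\vee),
\end{equation}
induced by the transpose of the evaluation $\pi^*W\lra\omega_D$, is injective.

Write $D\times_CD=\Delta+Y$ as a reduced divisor on $D\times D$, and let $\rho:Y\lra D$ be the first projection. The curve $Y$ cuts out the ramification divisor $R$ on the diagonal $\Delta$. Hence there is an exact sequence
\[
0\lra\cO_D(-R)\lra\pi^*\pi_*\cO_D\lra\rho_*\cO_Y\lra 0.
\]
Dividing the last two terms by $\cO_D$ and twisting by $\pi^*T_C$, we get
\[
0\lra T_D\lra\pi^*W^\vee\lra(\rho_*\cO_Y/\cO_D)\otimes\pi^*T_C\lra 0.
\]
The first map is the transpose of the evaluation, as one sees over the unramified fibers. Since $\cO_D$ is a direct summand of $\rho_*\cO_Y$, the map \eqref{H1} is injective provided that $H^0(Y,\rho^*\pi^*T_C)=H^0(D,\pi^*T_C)$. For $g\ge 2$ both spaces vanish. For $g=1$ we have to show that every regular function on $Y$ is constant.

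Such a function gives a monodromy invariant function $c(x,y)$ on the pairs of distinct points of a general fiber of $\pi$. Join two points of this fiber by an edge if they come together along some path leading to a branch point. The monodromy acts transitively on the vertices of the resulting graph. The connected components of the graph define an \'etale intermediate covering, so it is connected by Lemma \ref{consequences}. A finite connected graph has a vertex whose removal leaves it connected, and by transitivity every vertex has this property. By continuity, $c(x,y)=c(x',y)$ whenever $x,x'$ are adjacent and different from $y$. Thus $c(x,y)$ does not depend on $x$, and by invariance it is constant.
\end{proof}

\subsection{Examples of non-injectivity}

Let $E$ be an elliptic curve, and let $a,b:D\lra E$ be morphisms of degrees $4$ and $n$ such that $b_*a^*=0$. The coverings $\pi_\pm=a\pm 2b$ have degree $4n+4$. We claim that they have isomorphic polarized Prym varieties.

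Indeed, $\tau=1-\frac12a^*a_*\in\operatorname{End}_{\mathbb Q}(JD)$ is symmetric and $\tau^2=1$, so it preserves the polarization. It satisfies $(a_*+2b_*)\tau=-(a_*-2b_*)$. On $P(\pi_\pm)$ it coincides with the homomorphism $1\pm a^*b_*$. Hence it induces mutually inverse polarized isomorphisms between $P(\pi_+)$ and $P(\pi_-)$.

\begin{exa}\label{ex_linear}
Let $n\ge 3$, and let $D\subset E\times E$ be a very general member of the very ample system $|\cO_E(n\cdot 0)\boxtimes\cO_E(4\cdot 0)|$. Take for $a$ and $b$ the two projections. Then $d=4n+4$ and $r=D^2=8n=2d-8$. The coverings $\pi_\pm$ are simply branched, and they are surjective on fundamental groups by the Lefschetz theorem, so they are primitive.

The monodromy acts irreducibly on the vanishing cohomology, so the complement of $E\times E$ in $JD$ is simple, of dimension $4n-1$. Every automorphism of $D$ therefore extends to $E\times E$. Those automorphisms of $E\times E$ that preserve the linear system form a finite group acting faithfully on it, so $D$ has no non-trivial automorphism. Since $\pi_+^*E\ne\pi_-^*E$, the two coverings are not isomorphic. Thus $\cP^d_{1,2d-8}$ is not injective when $d\ge 16$ is divisible by $4$.
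\end{exa}

\begin{exa}\label{ex_imprimitive}
Let $C_1\in|\cO_E(2\cdot 0)\boxtimes\cO_E(2\cdot 0)|$ be smooth, and let $D\lra C_1$ be a double covering branched along a general divisor of large degree. The two projections give $a$ and $b$, with $n=4$. By the Castelnuovo--Severi inequality, the only non-trivial automorphism of $D$ is the covering involution, which preserves $\pi_+$ and $\pi_-$. We obtain non-isomorphic coverings of degree $20$ with the same Prym variety and with $r$ arbitrarily large. Neither factors through an isogeny of degree $\ge 2$, because $H_1(D,\mathbb Z)\lra H_1(E\times E,\mathbb Z)$ is surjective.
\end{exa}

\section{Global Torelli for $r>6(d-1)$ under condition \eqref{star}}

We first attach to any polarized abelian variety $(P,\Xi)$ a subset of its dual. Choose a line bundle $L$ representing $\Xi$, and let $m(z)$ be the smallest multiplicity at $z\in P$ of a divisor in $|L|$. This function is invariant under the kernel of $\lambda_\Xi:P\lra\widehat P$, so we regard it as a function on $\widehat P$. Another choice of $L$ changes $m$ by a translation. Hence the set
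\[
S(P,\Xi)=\{\zeta\in\widehat P\ \mid\ |m(z+\zeta)-m(z)|\le 1\ \text{ for all } z\in\widehat P\}
\]
depends only on $(P,\Xi)$.

Let $i:P\lra JX$ be a polarized embedding in the Jacobian of a curve $X$. Its dual $q:JX\lra\widehat P$ is surjective and satisfies $q\circ i=\lambda_\Xi$. The kernel $A$ of $q$ is the abelian subvariety complementary to $P$. For a line bundle $M$ on $X$ we put
\[
h(M)=\min_{\alpha\in A}h^0(X,M\otimes\alpha).
\]

\begin{prop}\label{lipschitz}
With this notation:
\begin{enumerate}
\item[a)] $q(x-y)\in S(P,\Xi)$ for all $x,y\in X$.
\item[b)] If $\xi\in JX$ and $q(\xi)\in S(P,\Xi)$, then $h(M\otimes\xi)\ge h(M)-1$ for every line bundle $M$ of degree at most $g(X)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $M_0\in\Pic^{g(X)-1}(X)$. Pull back the canonical theta divisor $\Theta$ by the \'etale map
\[
A\times P\lra\Pic^{g(X)-1}(X),\qquad (\alpha,z)\mapsto M_0\otimes\alpha\otimes z.
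\]
Since $A$ and $P$ are complementary, we obtain the divisor of a section $\vartheta$ of a product line bundle $L_A\boxtimes L$, where $L$ represents $\Xi$.

As in \cite{mu} and \cite{bnr}, the sections $\vartheta(\alpha,\cdot)$ span $H^0(L)$. Indeed, they are permuted up to scalars by the translations in $\Ker\lambda_\Xi=A\cap P$, and the theta group of $L$ acts irreducibly on $H^0(L)$. Therefore $m(z)$ is the order of vanishing of $\vartheta$ along $A\times\{z\}$, which is the smallest multiplicity of $\Theta$ at a point of $M_0\otimes z\otimes A$. By Riemann's singularity theorem,
\[
m(q(\xi))=h(M_0\otimes\xi)\qquad\text{for all }\xi\in JX.
\]
Tensoring by $\cO_X(x-y)$ changes $h^0$ by at most one, so a) follows. We also get b) when $\deg M=g(X)-1$.

For smaller degree, let $G$ be a general effective divisor of degree $g(X)-1-\deg M$. For fixed $\alpha$ we have $h^1(M\otimes\alpha)\ge\deg G$, hence $h^0(M(G)\otimes\alpha)=h^0(M\otimes\alpha)$. It follows that $h(M(G))=h(M)$. The same holds for $M\otimes\xi$, and we are reduced to the previous case.
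\end{proof}

For the rest of this section, $\pi$ satisfies the hypotheses of Theorem \ref{main_linear}. Since $r$ is even, we have
\[
r\ge 6d-4\ge 4d,\qquad \dim P(\pi)\ge \tfrac r2\ge 4.
\]
We write $P=P(\pi)$, and we denote by $q:JD\lra\widehat P$ and $q':JD'\lra\widehat P$ the duals of $i$ and $i'$. The kernel of $q$ is $A=\pi^*JC$. As $\widehat P$ is divisible, we can extend $q$ to a homomorphism
\[
u:\Pic(D)\lra\widehat P
\]
that vanishes on $\pi^*\Pic(C)$. Let $v:D'\lra\widehat P$ be the composition of an Abel--Jacobi map with $q'$, and put $\Gamma=v(D')$.

The $1$-forms on $\widehat P$ pull back injectively to $D'$. So the vectors $\dot v(x)$, $x\in D'$, span $T_0\widehat P$, where dots denote derivatives in a local coordinate. Moreover, for general $x,y\in D'$ the divisor $2x+2y$ imposes four conditions on these forms, that is,
\begin{equation}\label{independent}
\dot v(x),\ \ddot v(x),\ \dot v(y),\ \ddot v(y)\quad\text{are linearly independent.}
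\end{equation}
In particular $\Gamma-\Gamma$ is an irreducible surface.

We will compare $\Gamma$ with the curve of partial fibers of $\pi$:
\[
T=\{(c,G)\ \mid\ c\in C,\ G\text{ a divisor on }D,\ 0\le G\le\pi^*c\}.
\]
It is finite over $C$, and its components correspond to the orbits of the monodromy group on the subsets of a general fiber. We also denote by $u$ the map $T\lra\widehat P$, $(c,G)\mapsto u(G)$.

\begin{prop}\label{surface}
The surface $\Gamma-\Gamma$ is contained in $u(T)+u(T)$.
\end{prop}

\begin{proof}
The subvariety $\Sigma=q^{-1}(\Gamma-\Gamma)\subset JD$ is irreducible and symmetric. Its Zariski tangent space at the origin is all of $T_0JD$, because $q$ is smooth and $\Gamma-\Gamma$ contains all the curves $\Gamma-v(x)$. Let $\xi\in\Sigma$ be general and put $F=\pi_*\xi$.

By Proposition \ref{lipschitz} a), applied to $D'$, we have $q(\xi)\in S(P,\Xi)$. We apply part b) to $D$ and $M=\pi^*N$, with $\deg N=g+1$. This is allowed, because $r\ge 4d$ means that $d(g+1)\le g(D)-1$. Since $h(\pi^*N)\ge 2$, we obtain
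\begin{equation}\label{lower}
h_F(g+1)\ge 1.
\end{equation}

Now let $N\in\Pic^{g+2}(C)$ be general and put $M=\pi^*N$. By \eqref{star},
\[
h^0(M)=3,\qquad h^1(M)=\tfrac r2-3(d-1)>0.
\]
The tangent space at $M$ to the Brill--Noether locus $W^2_{d(g+2)}(D)$ is the annihilator of the image of $H^0(M)\otimes H^0(\omega_D\otimes M^{-1})\lra H^0(\omega_D)$ (see \cite[IV.4.2]{acgh}). This is a proper subspace, so $M\otimes\Sigma$ is not contained in $W^2_{d(g+2)}(D)$. Hence
\begin{equation}\label{upper}
h_F(g+2)\le 2.
\end{equation}

By \eqref{lower}, \eqref{upper} and Lemma \ref{twists} we have $1\le w_F(g+1)\le w_F(g+2)\le 1$, and then $h_F(g+1)=1$. The lemma provides a line subbundle $V\subset\pi_*\xi$ with $\chi(V\otimes N)=1$ when $\deg N=g+1$, that is, $\deg V=-1$. By adjunction,
\[
\xi\cong(\pi^*V)(G)
\]
for an effective divisor $G$ of degree $d$.

As $\Sigma$ is symmetric, we have in the same way $\xi^{-1}\cong(\pi^*V')(G')$, with $\deg V'=-1$ and $G'$ effective. Thus $G+G'\in|\pi^*(V\otimes V')^{-1}|$, and Lemma \ref{consequences} b) gives $G+G'=\pi^*(c_1+c_2)$ for some $c_1,c_2\in C$. So $G=G_1+G_2$ with $0\le G_k\le\pi^*c_k$, and $q(\xi)=u(G_1)+u(G_2)$. The result follows because $u(T)+u(T)$ is closed.
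\end{proof}

\begin{lem}\label{component}
There exist a connected component $T_1$ of the normalization of $T$, parametrizing divisors of degree $j$ with $0<j<d$, and a non-constant morphism $\beta:D'\lra T_1$, such that $v-u\circ\beta$ is constant.
\end{lem}

\begin{proof}
We use the classical argument for the uniqueness of the generating curves of a translation surface. By Proposition \ref{surface}, $\Gamma-\Gamma=u(T_1)+u(T_2)$ for two components $T_1,T_2$ of the normalization of $T$. Both $D'\times D'$ and $T_1\times T_2$ are generically \'etale over this surface. Over a general point we thus get a local biholomorphism $(t_1,t_2)\mapsto(x,y)$ such that
\[
v(x)-v(y)=u(t_1)+u(t_2).
\]
Apply $\partial_1\partial_2$, where $\partial_k=\partial/\partial t_k$. We find
\[
(\partial_1x)(\partial_2x)\,\ddot v(x)+(\partial_1\partial_2x)\,\dot v(x)
-(\partial_1y)(\partial_2y)\,\ddot v(y)-(\partial_1\partial_2y)\,\dot v(y)=0.
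\]
By \eqref{independent}, each of $x$ and $y$ depends on only one of the two variables. After renumbering, $x=x(t_1)$ and $y=y(t_2)$. Then $v(x(t_1))-u(t_1)$ is constant, so $\Gamma$ is a translate of $u(T_1)$. In particular $u(T_1)$ is a curve, which forces $0<j<d$.

It remains to see that $T_1$ is the normalization of $u(T_1)$, since $v$ then lifts to $T_1$ after a translation. Suppose that $u(G_1)=u(G_2)$, where $G_k\le\pi^*c_k$ are effective of degree $j$. Then $G_1+(\pi^*c_2-G_2)$ belongs to $|\pi^*N|$ for some $N$ of degree $1$. By Lemma \ref{consequences} b), it is a fiber of $\pi$. Both summands are effective and non-zero, so $c_1=c_2$ and $G_1=G_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_linear}]
a) Let $b$ be the degree of $\beta$, and let $e$ be the degree of $T_1\lra C$. Over a general $c\in C$, the points of $T_1$ are $e$ subsets of $\Omega=\pi^{-1}(c)$, each with $j$ elements. For $x,y\in\Omega$, let $n(x,y)$ be the number of these subsets that contain both $x$ and $y$. By transitivity of the monodromy, $n(x,x)=ej/d$ for all $x$.

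Let $s:JT_1\lra JD$ be the homomorphism induced by $(c,G)\mapsto G$, and let $\hat s$ be its dual. The endomorphism $s\hat s$ of $JD$ is induced by the correspondence
\[
x\longmapsto\sum_{y\in\Omega}n(x,y)\,y.
\]
This correspondence sends $\pi^*c$ to a fixed multiple of itself, so $s\hat s$ preserves $A$.

By Lemma \ref{component} we have $q'=q\circ s\circ\beta_*$, and dually $i'=\beta^*\circ\hat s\circ i$. Since both embeddings induce the polarization $\Xi$,
\[
q\circ i=\lambda_\Xi=q'\circ i'=b\cdot q\circ s\hat s\circ i.
\]
Therefore $q\circ(b\,s\hat s-1)$ vanishes on $P$. It also vanishes on $A$, so it is zero. This means that every form $\omega\in H^0(W)$ satisfies
\[
\sum_{y\in\Omega}\bigl(b\,n(x,y)-\delta_{xy}\bigr)\,\omega(y)=0,
\]
where the values $\omega(y)$ are computed with a local coordinate of $C$ at $c$. Since $W$ is globally generated, the vectors $(\omega(y))_{y\in\Omega}$ fill the hyperplane of vectors with sum zero. Hence the coefficients do not depend on $y$, that is,
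\[
b\,\bigl(n(x,x)-n(x,y)\bigr)=1\qquad\text{for all }x\ne y.
\]

It follows that $b=1$, so $\beta$ is an isomorphism. It also follows that, given $x\neq y$, exactly one of the $e$ subsets contains $x$ and not $y$. Counting ordered pairs gives
\[
e\,j\,(d-j)=d(d-1).
\]
We now argue as for Fisher's inequality. The matrix $(n(x,y))$ is the identity plus a non-negative multiple of the matrix with all entries $1$, so it is invertible. It is also the product of a $d\times e$ incidence matrix with its transpose, so $e\ge d$. Therefore $j(d-j)\le d-1$, and $j$ is $1$ or $d-1$.

Thus $T_1$ is identified with $D$, either by $x\mapsto(\pi(x),x)$ or by $x\mapsto(\pi(x),\pi^*\pi(x)-x)$. Under this identification $q\circ s=\pm q$. We conclude that $q'=\pm q\circ\beta_*$, and dually $\beta_*\circ i'=\pm i$.

b) By a) we may assume that $\pi':D\lra C'$ has the same source as $\pi$, and that $P(\pi')=P$ inside $JD$. Then $g(C')=g$. Since $\pi^*$ is injective, $\Ker\Nm_\pi$ is connected, so $\Nm_{\pi'}$ factors through $\Nm_\pi$. The curve $C'$ embeds in its Jacobian, hence $\pi'$ is constant on the fibers of $\pi$. Thus $\pi'=\varepsilon\circ\pi$ for a morphism $\varepsilon:C\lra C'$ between curves of the same genus. It is an isomorphism if $g\ge 2$, and an isogeny, for suitable origins, if $g=1$.
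\end{proof}

\begin{rem}\label{examples_star}
Condition \eqref{star} is satisfied in the following two situations.

a) Let $D$ be a smooth spectral curve of degree $d$ in the total space of a line bundle $\eta$ with $\deg\eta\ge 3$. Then $\cT=\eta\oplus\dots\oplus\eta^{d-1}$ (see \cite{bnr}), so \eqref{star} holds and $r=d(d-1)\deg\eta$. Theorem \ref{main_linear} applies unless $d=2$ and $\deg\eta=3$. In particular it applies to $\eta=\omega_C$, for all $g\ge 3$ and all $d$.

b) Let $r\ge 6(d-1)$ be even. Choose disjoint reduced divisors $B_1,\dots,B_{d-1}$ on $C$, each of degree at least $3$ and of total degree $\frac r2$. Take $d$ copies $C_0,\dots,C_{d-1}$ of $C$, and glue $C_k$ to $C_0$ along $B_k$ (compare \cite{dp}). The resulting nodal covering has $\cT=\bigoplus\cO_C(B_k)$, so it satisfies \eqref{star}. Deform each node $y^2=x^2$ to $y^2=x^2-t$. This gives simply branched coverings of $C$ with monodromy group $S_d$, which satisfy \eqref{star} by semicontinuity. So the open subset of $\cR^d_{g,r}$ defined by \eqref{star} is non-empty, and it contains coverings of every curve of genus $g$.
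\end{rem}

\section{Coverings ramified in more than $2d(d-1)$ points}

We prove a bound of Castelnuovo type for the coverings that violate \eqref{star}. It relies on the linear version of Kneser's theorem, due to Hou, Leung and Xiang \cite{hlx}. Let $K\subset K_1$ be a finite separable field extension, let $U_1,U_2\subset K_1$ be non-zero $K$-subspaces, and denote by $U_1U_2$ the span of their products. Then
\begin{equation}\label{kneser}
\dim_K U_1U_2\ge\dim_K U_1+\dim_K U_2-\dim_K H,
\end{equation}
where $H$ is the intermediate field $\{f\in K_1\mid fU_1U_2\subset U_1U_2\}$. Inequalities of this kind were applied to the scrollar invariants of coverings of the line in \cite{ve}.

\begin{prop}\label{castelnuovo}
If $\pi:D\lra C$ does not satisfy \eqref{star}, then it factors as $D\lra C_1\lra C$, where $\pi_0:C_1\lra C$ has degree $e\ge 2$ and ramification degree $r_0\le 2e(e-1)$. The case $C_1=D$ is allowed.
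\end{prop}

\begin{proof}
We apply Lemma \ref{twists} to $F=\pi_*\cO_D=\cO_C\oplus\cT^\vee$. Both summands acquire sections after any twist of degree $g+2$, so $w_F(g+2)\ge 2$. The function $w_F$ is non-decreasing and bounded by $d$. Let $n\ge g+2$ be the smallest integer such that $w_F(n)=w_F(n+1)$, and call this value $w$. Then $w\ge 2+(n-g-2)=n-g$. The lemma gives a subbundle $V\subset\pi_*\cO_D$ with
\[
\cO_C\subset V,\qquad \operatorname{rk}V=w\ge 2,\qquad \mu_{\min}(V)\ge g-n\ge -w.
\]

Let $K=\mathbb C(C)$, and let $U\subset\mathbb C(D)$ be the generic fiber of $V$. The field $K_1=K[U]$ defines an intermediate covering $\pi_0:C_1\lra C$ of degree $e\ge w$. The spaces $K=U^0\subset U\subset U^2\subset\cdots$ exhaust $K_1$. Let $c_k$ be the codimension of $U^k$ in $K_1$, so that $c_0=e-1$ and $c_1=e-w$.

Let $V_k\subset\pi_{0*}\cO_{C_1}$ be the subbundle with generic fiber $U^k$. Multiplication gives a generically surjective map $V^{\otimes k}\lra V_k/V_{k-1}$. In characteristic zero $\mu_{\min}(V^{\otimes k})=k\,\mu_{\min}(V)\ge -kw$, hence
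\[
\deg(V_k/V_{k-1})\ge -kw\,(c_{k-1}-c_k).
\]
Summing over $k\ge 1$, we obtain
\begin{equation}\label{degree}
\frac{r_0}2=-\deg\pi_{0*}\cO_{C_1}\le w\sum_{k\ge 0}c_k.
\end{equation}

We claim that either $c_{k+1}=0$ or $c_{k+1}\le c_k-\frac w2$. Suppose that $U^{k+1}\ne K_1$, and let $H$ be the field stabilizing $U^{k+1}$. Then $H\ne K_1$, so $U\not\subset H$. Since $1\in U$, it follows that $\dim UH\ge 2\dim H$. Apply \eqref{kneser} to $U^kH$ and $UH$, whose product is $U^{k+1}$:
\[
\dim U^{k+1}\ge\dim U^k+\dim UH-\dim H\ge\dim U^k+\frac w2.
\]
This proves the claim.

Consider the function $\Phi(c)=c(c+w-1)$, which is increasing for $c\ge 0$. We have $\Phi(c_k)-\Phi(c_{k+1})\ge wc_k$ for all $k$. If $c_{k+1}=0$, this holds because $c_k$ is a non-negative integer. Otherwise it follows from the claim and from
\[
\Phi(c_k)-\Phi\Bigl(c_k-\frac w2\Bigr)=wc_k+\frac w2\Bigl(\frac w2-1\Bigr).
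\]
Summing over $k\ge 1$ and using \eqref{degree}, we conclude that
\[
\frac{r_0}2\le wc_0+\Phi(c_1)=w(e-1)+(e-w)(e-1)=e(e-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $(d,r)=(2,6)$ is contained in \cite[Theorem 1.1]{no2}. In all the other cases, $r>2d(d-1)$ implies $r>6(d-1)$. For a primitive covering, the only possible factorization in Proposition \ref{castelnuovo} has $C_1=D$, and this is excluded by the bound on $r$. So every point of $\cR^d_{g,r}$ satisfies \eqref{star}. The Prym map is injective by Theorem \ref{main_linear} b), since the degree is fixed. Its differential is injective by Proposition \ref{differential}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_curve}]
Suppose first that $(d,r)=(2,6)$, so that $P=P(\pi)$ has type $(1,1,2,\dots,2)$. The subvariety $P\subset JD'$ has exponent $2$. If $N_P$ is its norm endomorphism, then $1-N_P$ is an involution of the polarized Jacobian $JD'$, different from $\pm1$. By the classical Torelli theorem it is induced, up to sign, by an involution of $D'$. Let $\pi':D'\lra C'$ be the quotient map. Then $P$ is either $\pi'^*JC'$ or $P(\pi')$. The first has type $(2,\dots,2)$ or $(1,2,\dots,2)$, so $P=P(\pi')$. The type then forces $\pi'\in\cR^2_{g,6}$, and $D'\cong D$ by \cite[Theorem 1.1]{no2}.

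In the remaining cases $r>6(d-1)$, and we argue by induction on $d$. If $\pi$ satisfies \eqref{star}, we apply Theorem \ref{main_linear} a). Otherwise, let $\pi=\pi_0\circ\pi_1$ be a factorization as in Proposition \ref{castelnuovo}. The bound on $r$ excludes $e=d$, so $\pi_1:D\lra C_1$ has degree $d_1=d/e$ with $2\le d_1<d$. Its ramification degree is
\[
r-d_1r_0>2d(d-1)-2d(e-1)=2d(d-e)\ge 2d_1(d_1-1).
\]
Since $P(\pi_1)\subset P(\pi)$, a polarized embedding of $P(\pi)$ in $JD'$ restricts to a polarized embedding of $P(\pi_1)$. The induction hypothesis gives $D'\cong D$.
\end{proof}

\end{document}
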